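\documentclass{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\z{\mathbb{Z}}
\def\Ocal{\mathcal{O}}
\def\Ecal{\mathcal{E}}
\def\Ngot{\mathfrak{N}}
\def\dbar{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal surfaces along holomorphic foliations]
{Complete minimal surfaces in $\r^3$ along holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Stein manifold $Z$ and a nowhere vanishing holomorphic vector field on it, we construct a pluriharmonic map $X:Z\to\r^3$ which restricts to a complete conformal minimal immersion on every orbit. The flux can be prescribed, and such maps satisfy Runge approximation and the Oka principle. In particular, the space of non-flat null curves from an open Riemann surface to $\c^3$ has the convex approximation property.

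For families of finite type, such as the universal family of punctured Riemann surfaces over Teichm\"uller space, we make all the immersions proper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Neither completeness nor properness restricts the conformal type of an open minimal surface immersed in $\r^3$. Alarc\'on and L\'opez \cite{AL} proved that every open Riemann surface admits a conformal minimal immersion, with arbitrary flux, whose projection to a plane is proper. Their main tool is a Runge theorem for Weierstrass data with control of the periods. It has since grown into an Oka theory for minimal surfaces and for {\em null curves}, that is, holomorphic immersions $F$ into $\c^3$ with $\sum_j (dF_j)^2=0$ (see \cite{AF1,AFL}).

Riemann surfaces come in holomorphic families, and null curves solve a holomorphic equation. One therefore wants to know whether this flexibility survives when everything must depend holomorphically on parameters. The existing theory treats continuous or smooth dependence. Forstneri\v c and L\'arusson \cite{FL} proved the parametric h-principle on a fixed Riemann surface, Forstneri\v c \cite{Fo3} allowed the complex structure to vary, and Alarc\'on and Forstneri\v c \cite{AF3} obtained continuous families of proper minimal surfaces.

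With holomorphic parameters there are no partitions of unity, and the implicit function theorem solves the period problem only for small deformations. If the topology of the surfaces jumps, there is not even a fixed list of periods to be controlled. To our knowledge, no global Runge theorem for minimal surfaces was available in this setting. We prove one, with no assumption of local triviality.

Let $V$ be a nowhere vanishing holomorphic vector field on a connected Stein manifold $Z$. Its complex orbits, which we call {\em leaves}, are open Riemann surfaces. Write
\[
\Ngot=\{z\in\c^3-\{0\}\,|\; z_1^2+z_2^2+z_3^2=0\}.
\]
A pluriharmonic map $X:Z\to\r^3$ is a conformal minimal immersion on every leaf exactly when the holomorphic map $VX=\partial X(V)$ takes values in $\Ngot$. Our main result is the following (see Theorem \ref{th:main}):

\begin{quote}
{\bf Theorem I.} {\em For any such $(Z,V)$ and any group morphism $p:H_1(Z,\z)\to\r^3$, there is a pluriharmonic map $X:Z\to\r^3$ such that:
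\begin{itemize}
\item $X$ is a complete non-flat conformal minimal immersion on every leaf,
\item $X$ is unbounded on every path in a leaf which is not relatively compact in $Z$, and
\item $\int_c 2\partial X=i\,p(c)$ for all $c\in H_1(Z,\z)$.
\end{itemize}
The homotopy class of $VX:Z\to\Ngot$ can be prescribed.

Furthermore, let $Y$ be a pluriharmonic map on a neighborhood of a compact holomorphically convex set $K\subset Z$, which is a non-flat conformal minimal immersion on the leaves and has the periods given by $p$. If $VY$ extends from a neighborhood of $K$ to a continuous map $Z\to\Ngot$, then $Y$ is a uniform limit on $K$ of maps $X$ as above.}
\end{quote}

The leaves may have infinite and varying topology, and they need not be closed. For instance, the theorem applies to every nowhere vanishing holomorphic vector field on $\c^n$. The extension hypothesis on $VY$ is topological, and it is necessary for approximation in the $\mathcal{C}^1$ topology. Completeness cannot be replaced by properness, since a continuous map on $Z$ is never proper on a leaf which is not closed.

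When $p=0$, the map $X$ is the real part of a holomorphic map $Z\to\c^3$ which is a null curve on every leaf. The result is of interest already for products. Recall that Oka manifolds are defined by the approximation of holomorphic maps from convex sets by entire maps \cite{Fo2}. The space of non-flat null curves has the same property:

\begin{quote}
{\bf Corollary.} {\em Let $M$ be an open Riemann surface and $T\subset\c^m$ a compact convex set. Every holomorphic family of non-flat null curves $M\to\c^3$, parameterized by a neighborhood of $T$, can be approximated uniformly on compact subsets of $T\times M$ by holomorphic families of complete non-flat null curves parameterized by $\c^m$.}
\end{quote}

In the last section we turn to properness. We work with {\em families of finite type} (Definition \ref{def:finite}), whose fibers may be parabolic or hyperbolic. The main example is the universal family of Riemann surfaces of genus $g$ with $k\geq1$ punctures over Teichm\"uller space, whose function theory is studied in \cite{Fo4}. We show the following (see Theorem \ref{th:proper}):

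\begin{quote}
{\bf Theorem II.} {\em Let $\pi:Z\to S$ be a family of finite type. There is a pluriharmonic map $X:Z\to\r^3$, with any prescribed flux, which is a conformal minimal immersion on every fiber and such that $(\pi,X):Z\to S\times\r^3$ is proper.}
\end{quote}

We do not know whether the projection to a plane can be made proper too, as in \cite{AL}, or whether Theorem II holds when the topology of the fibers jumps.

The proofs never solve a period problem. We enlarge the domain of a solution by finitely many caps $\{|h|\geq1\}$ on which $Vh\neq0$. To cross a cap, we add a multiple of $h^N$ to the spinor Weierstrass data. For large $N$ the new term dominates the old data before they cease to be defined, and it oscillates so fast along the leaves that the sum is almost exact. The remaining error is removed by Newton's method in exponentially weighted norms. The crucial point is that the linearized equation can be solved with a loss which is only polynomial in $N$ (Claim \ref{cl:linear}).

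Several ideas come from earlier work. Adding a high power to spinor data is the Riemann--Hilbert deformation of Alarc\'on and Forstneri\v c \cite{AF2}. The inversion of underdetermined equations by differential operators is due to Nash and Gromov \cite{Gr}. Extension by successive bumps, and rapidly convergent iteration on shrinking Stein domains, are familiar in Oka theory \cite{Fo1,Fo2}.

Section \ref{sec:stein} collects what we need on Stein manifolds and constructs the caps. Section \ref{sec:wei} sets up the Weierstrass representation along the leaves. The Approximation Lemma occupies Section \ref{sec:approx}. From it we deduce Theorem I in Section \ref{sec:main} and Theorem II in Section \ref{sec:proper}.

\section{Background on Stein Manifolds}\label{sec:stein}

\begin{remark}
From now on $Z$ is a connected Stein manifold of dimension $n$, with a fixed K\"ahler metric and a nowhere vanishing holomorphic vector field $V$. We write $f'=Vf$ and $f^{(j)}=V^jf$.
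\end{remark}

A compact set is called {\em Runge} if it is $\Ocal(Z)$-convex. The empty set is allowed. ``Near $K$'' means on some open neighborhood of $K$. A {\em leaf path} is a continuous path in a leaf.

We shall use the $L^2$ theorems of H\"ormander and Skoda \cite{Ho,Sk} in the following form (see also \cite[Chapter VIII]{De}). The curvature terms in their general statements are absorbed by adding a fixed strictly plurisubharmonic function to the weight.

\begin{theorem}\label{th:L2}
Let $\Omega\Subset Z$ be open, let $L$ be a line bundle on $Z$ with transition functions $\pm1$, and let $l\geq1$. There is $C>0$ such that the following hold on every Stein open set $D\subset\Omega$.
\begin{enumerate}[\rm (a)]
\item If $\varphi$ is plurisubharmonic and $f$ is a smooth $\dbar$-closed $L$-valued $(0,1)$-form, then $\dbar v=f$ has a solution with $\int_D|v|^2e^{-\varphi}\leq C\int_D|f|^2e^{-\varphi}$.
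\item If $g_1,\ldots,g_l\in\Ocal(D)$ and $M^{-1}\leq\sum|g_j|\leq M$, then there are $c_j\in\Ocal(D)$ with $\sum c_jg_j=1$ and $\int_D|c_j|^2\leq CM^C$.
\end{enumerate}
\end{theorem}

We also need a special case of the Oka principle \cite[Theorem 5.4.4]{Fo2}.

\begin{theorem}\label{th:oka}
Consider nowhere vanishing sections of a holomorphic vector bundle over a Stein manifold, and homotopies through such sections.
\begin{enumerate}[\rm (a)]
\item A continuous section which is holomorphic near a Runge set $K$ is homotopic to a holomorphic one, by a homotopy which moves it arbitrarily little on $K$.
\item Two homotopic holomorphic sections are homotopic through holomorphic sections.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $Q$ be Runge and $h\in\Ocal(Z)$, and put $A=Q\cap\{|h|\leq1\}$ and $B=Q\cap\{|h|\geq1\}$. We call $Q$ a {\em transverse extension} of $A$, with {\em cap} $B$, if $h'$ has no zeros on $B$.
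\end{definition}

Note that $A$ is again Runge. The boundary of a smooth domain may have unavoidable tangencies with the leaves, but transverse extensions still suffice to fill $Z$.

\begin{lemma}\label{lem:caps}
Let $K\subset Q$ be Runge sets and let $U\supset K$ be open. There are Runge sets $K\subset A_0\subset\cdots\subset A_m=Q$ such that $A_0\subset U$ and each $A_j$ is a transverse extension of $A_{j-1}$, by a function $h_j$ with $|h_j|<1$ on $K$.
\end{lemma}

\begin{proof}
Embed $Z$ as a closed submanifold of some $\c^d$. Since $K$ is Runge, after adding finitely many coordinates we have $Q\cap\operatorname{conv}(K)\subset U$, where $\operatorname{conv}$ denotes the convex hull. Extend $V$ to a holomorphic map $\c^d\to\c^d$, and write $\ell\cdot z=\sum\ell_jz_j$.

\begin{assertion}\label{cl:peak}
Let $A\subset Z$ be compact and non-empty. For almost every $\ell\in\c^d$, the function $\re(\ell\cdot z)$ has a unique maximum point $z(\ell)$ on $A$, and $\ell\cdot V(z(\ell))\neq0$.
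\end{assertion}

\begin{proof}
The function $\ell\mapsto\max_A\re(\ell\cdot z)$ is convex, and every maximum point gives a subgradient. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, for almost every $\ell$ the maximum point is unique and
\[
z(\ell+\lambda)=z(\ell)+H\lambda+o(|\lambda|),
\]
where $H$ is real linear and the form $\mathcal{B}(\mu,\lambda)=\re(\mu\cdot H\lambda)$ is symmetric and positive semidefinite.

Suppose that $\ell\cdot V(z(\ell))$ vanishes on a set of positive measure. Differentiate it at a density point $\ell$ of that set where the above expansion holds. We get
\[
\lambda\cdot v+a\cdot H\lambda=0\quad\text{for all }\lambda\in\c^d,
\]
where $v=V(z(\ell))\neq0$ and $a\in\c^d$ is defined by $a\cdot w=\ell\cdot dV_{z(\ell)}(w)$. Taking $\lambda=a$ and $\lambda=ia$ gives $\mathcal{B}(a,a)=-\re(a\cdot v)$ and $\mathcal{B}(ia,ia)=\re(a\cdot v)$. Both numbers are non-negative, so they vanish. Therefore $\re(\lambda\cdot v)=-\mathcal{B}(a,\lambda)=0$ for all $\lambda$, a contradiction.
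\end{proof}

Let $\mathcal{A}$ be the family of sets obtained from $Q$ by finitely many cuts $A\mapsto A\cap\{|h|\leq1\}$, where $|h|<1$ on $K$ and $h'\neq0$ on $A\cap\{|h|\geq1\}$. A cut allowed for a set is allowed for its subsets, so $\mathcal{A}$ is closed under finite intersections. Let $A_\infty$ be the intersection of all members of $\mathcal{A}$. By compactness, it suffices to prove that $A_\infty\subset\operatorname{conv}(K)$.

If this fails, Claim \ref{cl:peak} provides $\ell$ and $c\in\r$ such that the function $h=e^{\ell\cdot z-c}$ satisfies $|h|<1$ on $K$, $|h|>1$ at some point of $A_\infty$, and $h'\neq0$ on $A_\infty\cap\{|h|\geq1\}$. The compact set $Q\cap\{|h|\geq1,\ h'=0\}$ misses $A_\infty$, hence it misses some $A\in\mathcal{A}$. Then $A\cap\{|h|\leq1\}$ belongs to $\mathcal{A}$ and does not contain $A_\infty$, which is absurd.
\end{proof}

\section{Weierstrass Representation and Flux along the Leaves}\label{sec:wei}

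For $\sigma,\tau\in\c^2$ put
\[
\sigma\tau=\big(\sigma_1\tau_1-\sigma_2\tau_2,\ i(\sigma_1\tau_1+\sigma_2\tau_2),\ \sigma_1\tau_2+\sigma_2\tau_1\big).
\]
This product identifies $\c^3$ with the symmetric square of $\c^2$. The map $\sigma\mapsto\sigma^2$ is a double covering $\c^2-\{0\}\to\Ngot$, and
\begin{equation}\label{eq:norm}
|\re(\xi\sigma^2)|=|\xi|\,|\sigma|^2\quad\text{for all }\xi\in\c.
\end{equation}

Fix a continuous map $a:Z\to\Ngot$. Its local square roots differ by signs. They define a line bundle $L$ with transition functions $\pm1$ and a continuous nowhere vanishing section of $E=L\oplus L$ with square $a$. For sections of $E$, the expressions $\sigma'$, $|\sigma|$, $\sigma\tau$ and $\det(\sigma,\tau)$ are well defined, and the last three are ordinary maps.

Fix also a morphism $p:H_1(Z,\z)\to\r^3$. As $Z$ is Stein, there is a closed holomorphic $\c^3$-valued $1$-form $\omega$ with periods $ip$. We take $\omega=0$ if $p=0$. Set $X^0=\re\int\omega$ and $\gamma=\omega(V)$.

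\begin{definition}
A {\em spinor} is a nowhere vanishing holomorphic section $\sigma$ of $E$ over an open set. It is {\em non-flat} if the functions $W^{(j)}$, $j\geq0$, have no common zero, where $W=\det(\sigma,\sigma')$. A {\em Weierstrass pair} $(\sigma,F)$ consists of a non-flat spinor and a holomorphic $\c^3$-valued map with
\begin{equation}\label{eq:pair}
\sigma^2=\gamma+F'.
\end{equation}
A pair near a compact set $K$ is {\em extendable} if $\sigma$ agrees near $K$ with a continuous nowhere vanishing section of $E$ over $Z$, called an {\em extension} of $\sigma$.
\end{definition}

To a Weierstrass pair we associate the pluriharmonic map $X=X^0+\re F$. Then $2\partial X=\omega+dF$ has periods $ip$, and we call $p$ the {\em flux} of $X$. Since $2VX=\sigma^2$, the map $X$ is a conformal minimal immersion on each leaf. Its metric gives the vector $V$ a length proportional to $|\sigma|^2$, and its Gauss map is $[\sigma_1:\sigma_2]$. Non-flatness means that the Gauss map is nowhere locally constant on a leaf. This is an open condition on compact sets, and it is also dense:

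\begin{lemma}\label{lem:generic}
A spinor near a compact set $B$ can be made non-flat near $B$ by adding a global holomorphic section of $E$ which is arbitrarily small on a given compact set.
\end{lemma}

\begin{proof}
We have $W^{(j)}=\det(\sigma,\sigma^{(j+1)})$ plus terms with lower derivatives. Hence $(W,\ldots,W^{(n)})$ is a submersive function of $(\sigma,\ldots,\sigma^{(n+1)})$ wherever $\sigma\neq0$. Choose a finite dimensional space $P$ of global sections which realizes all $(n+1)$-jets at the points near $B$. The pairs $(z,\tau)$, with $z$ near $B$ and $\tau\in P$ small, at which these $n+1$ functions vanish for $\sigma+\tau$ form a submanifold of codimension $n+1$. Its projection to $P$ has measure zero.
\end{proof}

\section{The Approximation Lemma}\label{sec:approx}

In this section we extend Weierstrass pairs across a cap, with an asymptotic formula for the result. It plays the role which the Approximation Lemma of \cite{AL} has for a single surface.

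\begin{lemma}[The Approximation Lemma]\label{lem:approx}
Let $Q$ be a transverse extension of $A$, with function $h$ and cap $B$. Let $(\sigma_-,F_-)$ be a Weierstrass pair near $A$, and let $\sigma_+$ be a non-flat spinor near $B$ such that $\det(\sigma_-,\sigma_+)\neq0$ on $A\cap B$. For a positive integer $N$ set
\[
\kappa=\frac{h'}{h},\qquad b=\frac{\sigma_+^2}{2\kappa},\qquad \zeta=h^N,\qquad \xi=\frac{\zeta^2}{N}.
\]
Extend $\sigma_-,F_-$ from a neighborhood of $A$, and $\sigma_+,b$ from a neighborhood of $B$, continuously to $Z$ in any way.

Then there are a neighborhood $\Omega_0$ of $Q$ and, for all large $N$, Weierstrass pairs $(\hat\sigma,\hat F)$ on $\Omega_0$ such that, uniformly on $\Omega_0$ as $N\to\infty$,
\begin{equation}\label{eq:asym}
\hat\sigma=\sigma_-+\zeta\sigma_++o(1+|\zeta|),\qquad
\hat F=F_-+\xi b+o(1+|\xi|).
\end{equation}
\end{lemma}

\begin{proof}
Write $t=\log|h|$. As $Q$ is Runge, there is a smooth plurisubharmonic exhaustion $\rho$ of $Z$ which is negative on $Q$ and for which $\{\rho\leq1\}$ lies in any prescribed neighborhood of $Q$. Choose $\rho$ and $\eta>0$ so that, on a neighborhood of $\{\rho\leq1\}$:
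\begin{itemize}
\item $(\sigma_-,F_-)$ is a Weierstrass pair where $t<3\eta$,
\item $\sigma_+$ is a non-flat spinor, $\kappa\neq0$ and $b=\sigma_+^2/2\kappa$ where $t>-3\eta$, and
\item $\Delta:=\det(\sigma_-,\sigma_+)\neq0$ where $|t|<3\eta$.
\end{itemize}
For $s\in[0,1]$ consider the Stein open sets
\[
\Omega_s=\{\rho<s\},\qquad \Omega_s^-=\Omega_s\cap\{Nt<1+s\},\qquad
\Omega_s^+=\Omega_s\cap\{Nt>-1-s\},
\]
and $\Omega^0_s=\Omega_s^-\cap\Omega_s^+$. The letters $c,C$ will denote positive constants, independent of $N$, $s$ and the number $\delta$ below, and $N$ is always large.

Put $\Lambda=\max\{1,|\zeta|\}$, so that $\log\Lambda$ is plurisubharmonic. The norm of {\em weight} $j\in\z$ on a given set is
\[
\|f\|_j=\sup\Lambda^{-j}|f|.
\]
Let $D_s$ be any of the four families of sets, and let $0<\delta\leq s$. A ball of radius $c\delta/N$ centered in $D_{s-\delta}$ lies in $D_s$, and $\Lambda$ varies on it by a bounded factor. So, on passing from $D_s$ to $D_{s-\delta}$, the following estimates hold up to a factor $(N/\delta)^C$:
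\begin{itemize}
\item $\|f'\|_j$ is bounded by $\|f\|_j$ if $f$ is holomorphic, and
\item $\|f\|_j$ is bounded by $\|\Lambda^{-j}f\|_{L^2}+\|\dbar f\|_j$ if $f$ is smooth.
\end{itemize}
We use these interior estimates without further mention.

The {\bf first step} is to construct an approximate solution. Fix an integer $M$, to be chosen later. For $m=1,2$ let $T_m$ be division by $mN\kappa$, and set $P_m=\sum_{j=0}^M(-T_mV)^jT_m$. Since $\zeta'=N\kappa\zeta$, for a fixed holomorphic map $f$ we have
\begin{equation}\label{eq:parts}
(\zeta^mP_mf)'=\zeta^m\big(f+O(N^{-M-1})\big),\qquad
P_mf=\frac{f}{mN\kappa}+O(N^{-2}).
\end{equation}
Take a smooth function $\chi$ with $\chi=1$ on $(-\infty,\eta]$ and $\chi=0$ on $[2\eta,\infty)$. Put $\chi_-=\chi(t)$, $\chi_+=\chi(-t)$ and
\begin{align*}
\sigma^\flat&=\chi_-\sigma_-+\chi_+\zeta\sigma_+,\\
F^\flat&=\chi_-F_-+\chi_-\chi_+\,\zeta P_1(2\sigma_-\sigma_+)+\chi_+\zeta^2P_2(\sigma_+^2).
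\end{align*}
We have $|\zeta|\geq e^{\eta N}$ where $d\chi_-\neq0$, and $|\zeta|\leq e^{-\eta N}$ where $d\chi_+\neq0$. Thus $\|\dbar\sigma^\flat\|_1$ and $\|\dbar F^\flat\|_2$ are $O(e^{-\eta N})$ on $\Omega_1$. Theorem \ref{th:L2}(a), with $\varphi=2\log\Lambda$ and $\varphi=4\log\Lambda$, gives holomorphic $\sigma^\sharp$ and $F^\sharp$ with
\begin{equation}\label{eq:sharp}
\|\sigma^\sharp-\sigma^\flat\|_1+\|F^\sharp-F^\flat\|_2=O(e^{-cN})\quad\text{on }\Omega_{3/4}.
\end{equation}
Note that $\sigma^\sharp$ does not depend on $M$. Up to errors $O(e^{-cN})$ in the same norms, $(\sigma^\sharp,F^\sharp)$ equals
\begin{equation}\label{eq:models}
\begin{cases}
(\sigma_-,\ F_-)&\text{where }t<-\eta/4,\\
\big(\sigma_-+\zeta\sigma_+,\ F_-+\zeta P_1(2\sigma_-\sigma_+)+\zeta^2P_2(\sigma_+^2)\big)&\text{where }|t|<\eta,\\
\big(\zeta\sigma_+,\ \zeta^2P_2(\sigma_+^2)\big)&\text{where }t>\eta/4.
\end{cases}
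\end{equation}
These models are holomorphic. So the same estimates hold for any fixed number of derivatives, on the parts of $\Omega_{1/2}$ where $t\leq-\eta/2$, $|t|\leq\eta/2$ and $t\geq\eta/2$, respectively. In the third region $\|\gamma\|_2=O(e^{-cN})$. From \eqref{eq:parts} we conclude that
\begin{equation}\label{eq:error}
\|(\sigma^\sharp)^2-\gamma-(F^\sharp)'\|_2\leq N^{-M}\quad\text{on }\Omega_{1/2}.
\end{equation}

The {\bf second step} is to make non-flatness quantitative. Call a holomorphic section $\sigma$ on $\Omega_s$ {\em $(k,C_0)$-regular} if, with $W=\det(\sigma,\sigma')$,
\begin{enumerate}[(R1)]
\item $N^{-C_0}\Lambda\leq|\sigma|\leq N^{C_0}\Lambda$ on $\Omega_s$,
\item $\sum_{j\leq k}|W^{(j)}|\geq N^{-C_0}\Lambda^2$ on $\Omega_s$, and
\item $|W|\geq N^{-C_0}$ on $\Omega_s^0$.
\end{enumerate}

\begin{assertion}\label{cl:regular}
There are $k$ and $C_0$ such that $\sigma^\sharp$ is $(k,C_0)$-regular on $\Omega_{1/2}$ for all large $N$.
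\end{assertion}

\begin{proof}
Property (R1) follows from \eqref{eq:models} and $\Delta\neq0$. Put $W_\pm=\det(\sigma_\pm,\sigma_\pm')$. Where $|t|\leq\eta/2$ we have, also after differentiation,
\[
W=W_-+\zeta(N\kappa\Delta+e)+\zeta^2W_++O(e^{-cN}\Lambda^2),
\]
with $e=\det(\sigma_-,\sigma_+')+\det(\sigma_+,\sigma_-')$ independent of $N$. This gives (R3). In the two outer regions only $W_-$, respectively $\zeta^2W_+$, appears besides the error term.

By compactness there is $k_0$ such that $\sum_{j\leq k_0}|W_\pm^{(j)}|\geq c$ on the sets where $W_\pm$ appears. Put $m=k_0+2$ and $k=2m$. We check (R2) in three cases.

If $|\zeta|\leq N^{-m}$, the derivatives of $W-W_-$ of order at most $k_0$ are $O(1/N)$, and (R2) follows.

If $|\zeta|\geq N^m$, the same holds for $\zeta^{-2}W-W_+$. These derivatives of $\zeta^{-2}W$ are combinations of the functions $\zeta^{-2}W^{(j)}$ with coefficients $O(N^{k_0})$, so (R2) follows again.

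In the remaining case $\Lambda^2\leq N^m|\zeta|$. Apply the operator $\mathcal{P}=(V-2N\kappa)^mV^m$, and note that $(V-2N\kappa)(\zeta^2f)=\zeta^2f'$. The terms $W_-$ and $\zeta^2W_+$ contribute $O(N^m\Lambda^2)$. Therefore
\[
\mathcal{P}W=\zeta\big((-1)^m(N\kappa)^{2m+1}\Delta+O(N^{2m})\big),
\]
and $|\mathcal{P}W|\geq\Lambda^2$. As $\mathcal{P}$ has order $k$ and coefficients $O(N^{m})$, we get (R2).
\end{proof}

The {\bf third step} is to solve the linearization of \eqref{eq:pair}.

\begin{assertion}\label{cl:linear}
Given $k$ and $C_0$ there is $C$ with the following property. If $\sigma$ is $(k,C_0)$-regular on $\Omega_s$, $f:\Omega_s\to\c^3$ is holomorphic and $0<\delta\leq s$, then
\begin{equation}\label{eq:linear}
2\sigma\tau-u'=f
\end{equation}
has a holomorphic solution $(\tau,u)$ on $\Omega_{s-\delta}$ with $\|\tau\|_1+\|u\|_2\leq(N/\delta)^C\|f\|_2$. The last norm is taken on $\Omega_s$.
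\end{assertion}

\begin{proof}
We may assume $\|f\|_2=1$. We shall decrease $s$ a bounded number of times, each time by a fixed fraction of $\delta$, and we omit it from the notation. We say that a quantity {\em has weight} $j$ if its norm $\|\cdot\|_j$ is at most $(N/\delta)^C$. Weights add under products and are preserved by differentiation. Thus $\sigma$ has weight $1$ and $W$ has weight $2$.

First we solve \eqref{eq:linear} separately on $\Omega^-$ and on $\Omega^+$. On these sets $\Lambda$ is comparable to $|\varpi|$, where $\varpi=1$ and $\varpi=\zeta$, respectively. By (R1) and Theorem \ref{th:L2}(b), we can write $1=\varpi^{-2}(d_1\sigma_1^2+d_2\sigma_2^2)$ with $d_1,d_2$ of weight $0$. The section $\vartheta=\varpi^{-2}(-d_2\sigma_2,d_1\sigma_1)$ has weight $-1$ and satisfies $\det(\sigma,\vartheta)=1$. In the same way, (R2) gives
\[
1=\sum_{j\leq k}c_jW^{(j)},\qquad c_j\text{ of weight }-2.
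\]

The vectors $\sigma^2,\sigma\vartheta,\vartheta^2$ form a basis of $\c^3$. In this basis the coefficients of a map of weight $2$ have weights $0$, $2$ and $4$. Denote by $[v]$ the coefficient of $\vartheta^2$ in $v$. If $v$ has weight $2$ and $[v]=0$, then $v=2\sigma\tau$ for a unique $\tau$, which has weight $1$. So it suffices to solve $[u']=-[f]$.

Put $\lambda=\det(\sigma',\vartheta)$, which has weight $0$, and $\nabla=V-2\lambda$. Then $\sigma'=\lambda\sigma+W\vartheta$, and $\vartheta'+\lambda\vartheta$ is a multiple of $\sigma$. Hence
\begin{equation}\label{eq:scalar}
u=\alpha\vartheta^2+\beta\sigma\vartheta+\phi\sigma^2\quad\Longrightarrow\quad[u']=\nabla\alpha+W\beta.
\end{equation}
Repeated use of the identity $gW^{(j)}=\nabla(gW^{(j-1)})-(\nabla g)W^{(j-1)}$ gives
\[
gW^{(j)}=\nabla\Big(\sum_{i<j}\big((-\nabla)^ig\big)W^{(j-1-i)}\Big)+W(-\nabla)^jg.
\]
Apply this to $g=-c_j[f]$, which has weight $2$, and sum over $j$. We obtain $-[f]=\nabla\alpha+W\beta$ with $\alpha$ of weight $4$ and $\beta$ of weight $2$. Taking $\phi=0$ in \eqref{eq:scalar}, we get solutions $(\tau^\pm,u^\pm)$ of \eqref{eq:linear} on $\Omega^\pm$, with the required weights.

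It remains to patch them. For holomorphic functions $\phi,\psi$ define
\[
G(\phi,\psi)=\phi\,\sigma^2+\psi\big((\sigma')^2-2\sigma\sigma''\big)-\psi'\sigma\sigma'.
\]
Differentiation gives
\begin{equation}\label{eq:kernel}
G(\phi,\psi)'=\sigma\big(\phi'\sigma+2\phi\sigma'-\psi''\sigma'-3\psi'\sigma''-2\psi\sigma'''\big).
\end{equation}
So $G$ produces solutions of the homogeneous equation. Its coefficients are defined on all of $\Omega$, and it sends functions of weight $0$ to maps of weight $2$.

On $\Omega^0$ the function $\Lambda$ is bounded, so all weights are equivalent. There $v=u^--u^+$ satisfies $[v']=0$. Set $\psi=[v]/W^2$, which has weight $0$ by (R3). Since $[G(0,\psi)]=\psi W^2$, the map $w=v-G(0,\psi)$ satisfies $[w]=[w']=0$. By \eqref{eq:scalar} and (R3), $w=\phi\sigma^2$ for some $\phi$ of weight $0$. Thus $v=G(\phi,\psi)$.

Take a fixed smooth function of $Nt$, called $\tilde\chi$, which equals $0$ for $Nt\leq-1/2$ and $1$ for $Nt\geq1/2$. Solve $\dbar q=\phi\,\dbar\tilde\chi$ on $\Omega$ by Theorem \ref{th:L2}(a) with $\varphi=0$. The functions $\phi^-=\tilde\chi\phi-q$ and $\phi^+=(\tilde\chi-1)\phi-q$ are holomorphic of weight $0$ on $\Omega^-$ and $\Omega^+$, and $\phi=\phi^--\phi^+$. Split $\psi$ in the same way. The maps $u^\pm-G(\phi^\pm,\psi^\pm)$ agree on $\Omega^0$ and define $u$ on $\Omega$. By \eqref{eq:kernel}, $f+u'=2\sigma\tau$ with $\tau$ of weight $1$.
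\end{proof}

The {\bf fourth step} is Newton's iteration. By Claim \ref{cl:regular} there is $C_1\geq2$ such that, for $s\leq1/2$, every section $\sigma$ on $\Omega_s$ with
\begin{equation}\label{eq:stay}
\sum_{j\leq k+1}\|(\sigma-\sigma^\sharp)^{(j)}\|_1\leq N^{-C_1}
\end{equation}
is $(k,C_0+1)$-regular. Put $s_\nu=1/4+2^{-\nu-2}$, and start at $\nu=0$ with $(\sigma^\sharp,F^\sharp)$.

Suppose that at stage $\nu$ we have $(\sigma,F)$ on $\Omega_{s_\nu}$ satisfying \eqref{eq:stay}. Let $f=\gamma+F'-\sigma^2$ and $\epsilon_\nu=\|f\|_2$. Claim \ref{cl:linear} gives a solution of \eqref{eq:linear} with
\[
\|u\|_2+\sum_{j\leq k+1}\|\tau^{(j)}\|_1\leq(2^\nu N)^{C_2}\epsilon_\nu\quad\text{on }\Omega_{s_{\nu+1}}.
\]
Replace $(\sigma,F)$ by $(\sigma+\tau,F+u)$. The new error is $-\tau^2$, and so $\epsilon_{\nu+1}\leq(2^\nu N)^{2C_2+1}\epsilon_\nu^2$.

The constants $C_1$ and $C_2$ depend neither on $\nu$ nor on $M$. Choose $M\geq2C_2+C_1+2$, and let $N\geq2^M$ be large. Starting from \eqref{eq:error}, induction gives $\epsilon_\nu\leq(2^\nu N)^{-M}$. The sum of the corrections is at most $2N^{C_2-M}\leq N^{-C_1}$, so \eqref{eq:stay} holds at every stage.

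The limit $(\hat\sigma,\hat F)$ solves \eqref{eq:pair} on $\Omega_0$, and it is a Weierstrass pair by (R1) and (R2). It differs from $(\sigma^\flat,F^\flat)$ by $O(N^{-2})$ in the norms of weights $1$ and $2$. This gives the first formula in \eqref{eq:asym}. By \eqref{eq:parts},
\[
\hat F=\chi_-F_-+\chi_+\xi b+O(\Lambda/N+\Lambda^2/N^2),
\]
which gives the second one.
\end{proof}

\section{Completeness and Approximation along the Leaves}\label{sec:main}

The next lemma extends a Weierstrass pair to an arbitrarily large Runge set. At the same time, it forces every leaf path leaving a given neighborhood of the original set to travel far away in $\r^3$.

\begin{lemma}\label{lem:step}
Let $K\subset Q$ be Runge sets, let $U\supset K$ be open, and let $R,\epsilon>0$. Let $(\sigma,F)$ be a Weierstrass pair near $K$ with an extension $\mathfrak{s}$. Then there is a Weierstrass pair $(\tilde\sigma,\tilde F)$ near $Q$ such that:
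\begin{enumerate}[\rm\bf (1)]
\item $|\tilde\sigma-\sigma|+|\tilde F-F|<\epsilon$ on $K$.
\item $\tilde\sigma$ has an extension which is homotopic to $\mathfrak{s}$ through nowhere vanishing sections that are $\epsilon$-close to $\mathfrak{s}$ on $K$.
\item Every leaf path in $Q$ from $K$ to $Z-U$ contains a point where $|\tilde X|>R$, with $\tilde X=X^0+\re\tilde F$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:step}}
Shrink $U$ so that the pair is defined and $\sigma=\mathfrak{s}$ on it, and take the sets $A_0,\ldots,A_m$ of Lemma \ref{lem:caps}. We proceed by induction along this chain, with the following stronger form of {\bf (3)} for a pair near a set $A$:
\begin{itemize}
\item[$(*)$] There are $R'>R$ and a neighborhood of $A$ in which every leaf path from $K$ to $Z-U$ contains a point where $|X|\geq R'$.
\end{itemize}
This is vacuous for $A_0\subset U$. Thus we may assume that $Q$ is a transverse extension of a set $A$, that $|h|<1$ on $K$, and that $(\sigma_-,F_-)$ is a pair near $A$, with extension $\mathfrak{s}$, which satisfies $(*)$.

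By Cartan's Theorem B there is a holomorphic section $\vartheta$ near $A$ with $\det(\sigma_-,\vartheta)=1$. Patch it with $(-\overline{\mathfrak{s}_2},\overline{\mathfrak{s}_1})$ by a partition of unity. This gives a continuous section $\mathfrak{t}$ on $Z$, holomorphic near $A$, with $\det(\mathfrak{s},\mathfrak{t})>0$ everywhere.

By Theorem \ref{th:oka}(a) and Lemma \ref{lem:generic}, near $Q$ there is a homotopy of nowhere vanishing sections $\mathfrak{t}_\lambda$, $\lambda\in[0,1]$, from $\mathfrak{t}$ to a non-flat spinor $\sigma_+$, with $\det(\mathfrak{s},\mathfrak{t}_\lambda)\neq0$ on $A$. Apply Lemma \ref{lem:approx}, extending $\sigma_-$ by $\mathfrak{s}$. We show that $(\hat\sigma,\hat F)$ has the required properties for large $N$.

Property {\bf (1)} follows from \eqref{eq:asym}, because $\zeta\to0$ on $K$.

To check {\bf (2)}, work on a small fixed neighborhood of $Q$. There $|\mathfrak{s}+\zeta\mathfrak{t}_\lambda|\geq c(1+|\zeta|)$, since the two sections are independent near $A$ and $|\zeta|\to\infty$ elsewhere. By \eqref{eq:asym} we may deform $\hat\sigma$ linearly to $\mathfrak{s}+\zeta\sigma_+$. We then deform it through $\mathfrak{s}+\zeta\mathfrak{t}_\lambda$ to $\mathfrak{s}+\zeta\mathfrak{t}$, and finally linearly to $\mathfrak{s}$. No zeros appear, and on $K$ all these sections tend to $\mathfrak{s}$. Cutting off the time parameter outside a neighborhood of $Q$ gives {\bf (2)}.

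It remains to prove $(*)$ for $Q$. The maps associated to the two pairs satisfy
\begin{equation}\label{eq:X}
\hat X=X_-+\re(\xi b)+o(1+|\xi|).
\end{equation}
Choose a compact neighborhood $Q^+\subset\Omega_0$ of $Q$ and a small $\eta>0$ such that $Q^+\cap\{|h|\leq e^\eta\}$ lies in the neighborhood of $A$ given by $(*)$. Fix $R''\in(R,R')$. Suppose that for arbitrarily large $N$ there is a leaf path $\Gamma$ in $Q^+$, from $K$ to $Z-U$, on which $|\hat X|\leq R''$.

By \eqref{eq:norm} and \eqref{eq:X}, $|\xi|\leq C$ on $\Gamma$. Hence $|h|\leq e^\eta$ on $\Gamma$, and some $z\in\Gamma$ has $|X_-(z)|\geq R'$. The diameter of $\Gamma$ is bounded below, so there is a subarc $\Gamma'$ which starts at $z$ and ends on first reaching distance $N^{-1/2}$ from $z$. On $\Gamma'$ we have $|X_-|\geq R'-o(1)$, and \eqref{eq:X} forces $|\xi|\geq c$.

Thus $\log|h|$ is $o(1)$ on $\Gamma'$ and varies along it by $O(1/N)$. On the other hand, $\Gamma'$ lies in a single plaque of the foliation, and $|\kappa|\geq c$ there. So $\log h$ changes by at least $cN^{-1/2}$ along $\Gamma'$, and the argument of $\xi$ makes a full turn. In particular, some $z'\in\Gamma'$ has $\langle X_-(z),\re(\xi(z')b(z))\rangle\geq0$. At this point
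\[
|\hat X(z')|\geq|X_-(z)+\re(\xi(z')b(z))|-o(1)\geq R'-o(1)>R'',
\]
a contradiction. Hence $(*)$ holds with $R''$, and the lemma is proved. \qed

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Let $(\sigma,F)$ be a Weierstrass pair near a Runge set $K$, with an extension $\mathfrak{s}$, and let $\epsilon>0$. There is a Weierstrass pair $(\tilde\sigma,\tilde F)$ on $Z$ such that:
\begin{itemize}
\item $|\tilde\sigma-\sigma|+|\tilde F-F|<\epsilon$ on $K$,
\item $\tilde\sigma$ is homotopic to $\mathfrak{s}$ through nowhere vanishing sections, and
\item $X=X^0+\re\tilde F$ is complete on every leaf, and unbounded on every leaf path which is not relatively compact in $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Exhaust $Z$ by Runge sets $K=K_0\subset K_1\subset\cdots$ with $K_j\subset K_{j+1}^\circ$. Apply Lemma \ref{lem:step} successively to $K_j\subset K_{j+1}$, with $U=K_{j+1}^\circ$, $R=j+1$ and errors $\epsilon_j$, where $\sum\epsilon_j<\min\{\epsilon,1\}$.

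If the $\epsilon_j$ decrease fast enough, the pairs converge locally uniformly to a Weierstrass pair on $Z$. Indeed, non-vanishing and non-flatness on $K_{j-1}$ are stable under small perturbations on $K_j$. For the same reason the concatenated homotopies converge to a homotopy of nowhere vanishing sections.

A leaf path which is not relatively compact has, for all large $j$, a subarc in $K_{j+1}$ from $K_j$ to $Z-K_{j+1}^\circ$. On it $|X|$ takes a value greater than $j$. Such a path has unbounded image, and hence infinite length.

Now consider a path which diverges in its leaf but stays in a compact subset of $Z$. On that set the flow of $V$ is defined for a uniform complex time, and $|\tilde\sigma|$ is bounded below. So this path has infinite length too.
\end{proof}

Taking $K=\emptyset$ and an arbitrary map $a$ in Section \ref{sec:wei} gives the first part of Theorem I. For the second part, let $a$ be a continuous extension of $2VY$. Its square root $\mathfrak{s}$ is a non-flat spinor near $K$. The form $2\partial Y-\omega$ has no periods, so $Y=X^0+\re F$ with $F$ holomorphic near $K$, and Theorem \ref{th:main} applies to $(\mathfrak{s},F)$.

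For the Corollary, take $Z=\c^m\times M$, $p=0$, and a nowhere vanishing holomorphic vector field $V$ on $M$. Let $K$ be the product of $T$ with a Runge subset of $M$. If $F$ is the given family, a continuous extension of $F'$ is obtained by retracting $\c^m$ onto a compact convex neighborhood of $T$.

\section{Proper Minimal Surfaces in Holomorphic Families}\label{sec:proper}

In this section the leaves are the fibers of a submersion, and we use \eqref{eq:asym} to make them proper.

\begin{definition}\label{def:finite}
Let $\pi:Z\to S$ be a surjective holomorphic submersion of Stein manifolds, with connected one dimensional fibers and contractible base. We call it a {\em family of finite type} if there are $r_\infty\in(0,\infty]$, $h\in\Ocal(Z)$ and a continuous $\varrho:S\to(0,r_\infty)$ such that:
\begin{enumerate}[(a)]
\item $(\pi,h)$ is a proper map $Z\to S\times\{|w|<r_\infty\}$, and
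\item $h$ has no critical points along the fibers in $\Ecal=\{|h|>\varrho\circ\pi\}$.
\end{enumerate}
\end{definition}

Holomorphic families of finite branched coverings of the disc, with a constant number of branch points and contractible Stein base, are examples with hyperbolic fibers.

The universal family over the Teichm\"uller space of surfaces of genus $g$ with $k\geq1$ punctures, $2g-2+k>0$, is an example with $r_\infty=\infty$. Its base is contractible and Stein \cite{BE}, and it is the complement of a union $D$ of $k$ disjoint sections in a family of compact curves. For $m\geq2g+1$ the sheaf $\Ocal((m-1)D)$ has no first cohomology on the fibers, and $\Ocal(mD)|_D$ is trivial. Grauert's direct image theorem and Theorem B then give a function $h$ with poles of exact order $m$ along $D$. It satisfies (a) and (b), and $Z$ is Stein because $(\pi,h)$ is a finite map.

A family of finite type is topologically trivial by Ehresmann's theorem, so $Z$ has the homotopy type of a graph. Its vertical tangent bundle is therefore holomorphically trivial, and we fix a nowhere vanishing section $V$ of it. In Section \ref{sec:wei} we take $a$ constant, so that $E=Z\times\c^2$.

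\begin{theorem}\label{th:proper}
For any family of finite type and any flux $p$, there is a Weierstrass pair on $Z$ such that $(\pi,X):Z\to S\times\r^3$ is proper.
\end{theorem}

\begin{proof}
The map $(\pi,h)$ makes $\Ecal$ a finite covering of $\{(x,w)\,|\;\varrho(x)<|w|<r_\infty\}$. Hence each component of $\Ecal$ has the homotopy type of a circle, and carries coordinates $(\pi,y)$ in which $h$ is a power of $y$. All choices involving $y$ will be made on each component separately. For a Runge set $T\subset S$ put
\[
K(T,r)=\{\pi\in T,\ |h|\leq r\},\qquad \Sigma(T,r)=\{\pi\in T,\ |h|=r\}.
\]
The sets $K(T,r)$ are Runge. Suppose $\Sigma(T,r)\subset\Ecal$ and $R\geq0$. We say that a pair is {\em $R$-far} on $\Sigma(T,r)$ if $\langle X,\nu\rangle>R$ on this set for some continuous unit vector field $\nu$ depending only on $y/|y|$.

\begin{lemma}\label{lem:proper}
Let $T\subset\tilde T$ be Runge in $S$, and let $\max_{\tilde T}\varrho<r<\tilde r<r_\infty$. Let $(\sigma,F)$ be an extendable pair near $K(T,r)$ which is $R$-far on $\Sigma(T,r)$. For any $\epsilon>0$ there is an extendable pair $(\tilde\sigma,\tilde F)$ near $K(\tilde T,\tilde r)$ such that:
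\begin{enumerate}[\rm (i)]
\item $|\tilde F-F|<\epsilon$ on $K(T,r)$.
\item $|\tilde X|>R$ on $K(T,\tilde r)-K(T,r)$.
\item The pair is $(R+1)$-far on $\Sigma(\tilde T,\tilde r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step} we may assume that the pair is defined near $K(\tilde T,r)$, with an extension $\mathfrak{s}$. Choose $\mu,\theta>0$ so that
\begin{equation}\label{eq:margin}
|X|<\mu\quad\text{and}\quad\langle X,\nu\rangle>R+2\theta(\mu+R)\qquad\text{on }\Sigma(T,r).
\end{equation}

Assigning to $\beta\in\c^2-\{0\}$ the oriented normal of the plane $\re(\c\beta^2)$ defines the Hopf fibration. Lift the loop $\nu$ through it, and approximate the lift on $\{|h|=r\}$ by a pair $\beta(y)$ of Laurent polynomials with non-constant ratio and no common zero in $\c-\{0\}$. We can thus arrange that, near $\{|h|=r\}$,
\begin{equation}\label{eq:plane}
|\langle v,\nu\rangle|\leq\theta|v|\quad\text{for all }v\in\re(\c\beta^2).
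\end{equation}
With $\kappa=h'/h$, choose $e\in\{0,1\}$ so that $2\kappa y^e$ has a holomorphic square root, and put $\sigma_\infty=\sqrt{2\kappa y^e}\,\beta$. This is a non-flat spinor on $\Ecal$, and $b=\sigma_\infty^2/2\kappa=y^e\beta^2$ depends only on $y$.

We would like to apply Lemma \ref{lem:approx} with $\sigma_+=\sigma_\infty$, but $\det(\sigma,\sigma_\infty)$ may vanish on $\Sigma=\Sigma(\tilde T,r)$. We first remove these zeros.

The sections $\mathfrak{s}$ and $\sigma_\infty$ are homotopic on $\Ecal$, because $\c^2-\{0\}$ is simply connected. By Theorem \ref{th:oka}(b), $\sigma$ and $\sigma_\infty$ are joined by a path of spinors on a Stein neighborhood of $\Sigma$. Each spinor on this path admits an everywhere independent one, by Theorem B, and the latter is also independent on $\Sigma$ of the nearby spinors of the path. We obtain a finite chain of spinors
\[
\sigma=\varsigma_0,\ \varsigma_1,\ \ldots,\ \varsigma_l=\sigma_\infty,\qquad
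\det(\varsigma_{j-1},\varsigma_j)\neq0\ \text{ near }\Sigma.
\]
By Lemma \ref{lem:generic} we may take them all non-flat.

If $l>1$, apply Lemma \ref{lem:approx} to the function $h/r$, a thin cap over $\tilde T$, and $\sigma_+=\varsigma_1$. Restrict the result to $K(\tilde T,r_1)$, where $r_1=rN^{1/(4N)}$. On this set $|\xi|\leq N^{-1/2}$, so $\hat F=F+o(1)$. On $\Sigma(\tilde T,r_1)$ we have $|\zeta|=N^{1/4}$, so $\hat\sigma/\zeta=\varsigma_1+o(1)$ is independent of $\varsigma_2$.

Fix a large $N$ and repeat this with $\varsigma_2,\ldots,\varsigma_{l-1}$. We reach a pair $(\sigma_-,F_-)$ near $K(\tilde T,r_*)$ with $\det(\sigma_-,\sigma_\infty)\neq0$ on $\Sigma(\tilde T,r_*)$. Here $r_*\geq r$ and $F_-$ are as close as we wish to $r$ and $F$. In particular, \eqref{eq:margin} holds for $X_-$, and \eqref{eq:plane} holds, near $\{\pi\in T,\ r\leq|h|\leq r_*\}$.

Finally apply Lemma \ref{lem:approx} to $h/r_*$, $Q=K(\tilde T,\tilde r)$ and $\sigma_+=\sigma_\infty$. Call the result $(\tilde\sigma,\tilde F)$. For large $N$, property (i) follows from \eqref{eq:asym}, and so does (ii) where $|h|\leq r_*$. On the cap, the vector $v=\re(\xi b)$ has length comparable to $|\xi|$, and
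\[
\tilde X=X_-+v+o(1+|v|).
\]
Away from $\{|h|=r_*\}$ we have $|v|\to\infty$. At a point near $\Sigma(T,r_*)$ there are two cases. If $|v|\geq2(\mu+R)$, then $|\tilde X|>R$ because $|X_-|<\mu$. Otherwise $\langle\tilde X,\nu\rangle>R$ by \eqref{eq:margin} and \eqref{eq:plane}. This proves (ii). As $v$ depends only on $y$, the field $v/|v|$ on $\Sigma(\tilde T,\tilde r)$ proves (iii).

For $\max_{\tilde T}\varrho<r'<r$, the section $\tilde\sigma$ is close to $\mathfrak{s}$ near $K(\tilde T,r')$. A small neighborhood of $K(\tilde T,\tilde r)$ deforms radially in $y$ into a small neighborhood of that set. So $\tilde\sigma$ is homotopic to $\mathfrak{s}$ near $K(\tilde T,\tilde r)$, and is therefore extendable.
\end{proof}

Exhaust $S$ by Runge sets $\emptyset=T_0\subset T_1\subset\cdots$ with $T_j\subset T_{j+1}^\circ$. Choose numbers $r_j>\max_{T_{j+1}}\varrho$ strictly increasing to $r_\infty$. Lemma \ref{lem:proper} gives inductively pairs near $K(T_j,r_j)$ which are $j$-far on $\Sigma(T_j,r_j)$.

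If the errors decrease fast enough, the maps $F$ converge. So do the spinors, after a choice of signs, and the limit is a Weierstrass pair on $Z$. By (ii), its associated map satisfies $|X|>j-1$ on $K(T_j,r_{j+1})-K(T_j,r_j)$ for every $j$. Therefore $|X|>j-1$ on $\pi^{-1}(T_j)-K(T_j,r_j)$, and $(\pi,X)$ is proper.
\end{proof}

\end{document}
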